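# A short elliptic proof of the existence of smooth even solutions to the dual Orlicz–Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Lu and Xiang used a nonlocal Gauss curvature flow to find smooth even solutions of the dual Orlicz–Minkowski problem, under either of two integral conditions. We give a short proof of their theorem that uses neither a flow nor Caffarelli's regularity theory. Polarity exchanges the two conditions, so one compactness argument gives a minimizer in both cases. The minimizer is smooth because it is a fixed point of a map that expands uniform distances by at most a constant factor and takes the square root of $C^2$ norms.

## 1. Introduction

Let $n\ge2$, let $B$ be the unit ball of $\mathbb R^n$, and let $S=\partial B$. For a function $h$ on $S$ write
$$X=\nabla h+hx,\qquad b=\nabla^2h+hI .$$

**Theorem** (Chen–Liu–Lu–Xiang [CLLX, Theorem 1]). *Let $\varphi\in C^\infty(0,\infty)$, $G\in C^\infty(\mathbb R^n\setminus\{0\})$ and $f\in C^\infty(S)$ be positive, with $G$ and $f$ even. Suppose that either*
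$$\int_0^1\frac{ds}{\varphi(s)}<\infty,\qquad \int_1^\infty\frac{ds}{\varphi(s)}=\infty,\qquad \int_BG<\infty, \tag{I}$$
*or*
$$\int_1^\infty\frac{ds}{\varphi(s)}<\infty,\qquad \int_BG=\infty,\qquad \int_{\mathbb R^n\setminus B}G<\infty. \tag{II}$$
*Then there are a constant $c>0$ and a positive even $h\in C^\infty(S)$ with $b>0$ such that*
$$c\,\varphi(h)\,G(X)\det b=f. \tag{1}$$

### Known approaches

*Flows.* The proof in [CLLX] extends the work of Chen–Huang–Zhao [CHZ] on power functions. It runs a Gauss curvature flow with a nonlocal normalizing factor. It needs a conservation law, a monotonicity formula, separate $C^0$ estimates for (I) and (II), two maximum-principle estimates for the curvatures, parabolic existence and regularity theory, and a limit as $t\to\infty$. Later extensions, such as [LSYY] and the 2026 capillary version [Ga], follow the same scheme.

*Variational methods.* Weak even solutions were found under related hypotheses in [HZ], [GHXY] and [HXYZ]. Regularity of weak solutions is usually deduced from Caffarelli's strict convexity, $C^{1,\alpha}$ and $C^{2,\alpha}$ theorems [Ca]. Böröczky and Fodor [BF] do this for homogeneous $G$. This route can be adapted to (1), but it leaves the analytic difficulty inside Caffarelli's theory. That theory in turn rests on the Dirichlet problem, Pogorelov's interior estimate, and the Evans–Krylov or Calabi estimate.

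### What is new

The contribution is the proof, which makes two simplifications.

1. **The two cases are one.** After a change of variable, (II) is (I) for the polar body. One short compactness argument covers both (Section 3).
2. **One elliptic estimate gives smoothness.** A comparison lemma, a single maximum-principle computation and a short iteration show that every weak solution is smooth (Section 4). This replaces the parabolic analysis in the first approach and Caffarelli's theory in the second.

The only PDE results quoted are the textbook Schauder and Evans–Krylov theorems for uniformly elliptic equations. Both earlier approaches also need these, or their parabolic versions. No result on any Minkowski-type problem is used.

We also recover the additional information about solutions that the flow provides: the weighted volume can be prescribed. The long-time behaviour of the flow itself [CLLX, Theorem 2] is neither used nor reproved.

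### Ideas taken from elsewhere

The first variation in Section 3 is Aleksandrov's method, in the logarithmic form of [Ol] and [HLYZ]. A similar use of polarity appears in [HXYZ]. Lemma 3 is a quantitative form of Aleksandrov's uniqueness argument for integral curvature. For power weights, our auxiliary equation is the $L_p$ dual Minkowski problem with $p>q$, solved by the continuity method in [HZ]. The test function in Lemma 4 is of the usual Pogorelov type, as in [CLLX]; what matters here is how the bound depends on the data.

Székelyhidi and Tosatti [ST] proved regularity for a complex Monge–Ampère equation by showing that a weak solution is stationary under a smoothing flow. Our iteration is an elliptic counterpart of that idea. A sublinear recursion for $C^2$ norms also appears in Hu and Ivaki's work on curvature images [HI].

## 2. Notation and standard tools

A *body* is a compact convex set $K\subset\mathbb R^n$ with $0$ in its interior. It is *symmetric* if $K=-K$. Its support and radial functions are $h_K$ and $\rho_K$, and its polar $K^\circ$ has radial function $1/h_K$. For $u,x\in S$,
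$$\rho_K(u)\,u\cdot x\le h_K(x), \tag{2}$$
with equality exactly when $x$ is an outer normal at $\rho_K(u)u$. For almost every $u$ this normal is unique, and we call it $\nu_K(u)$. Define a measure on $S$ by
$$\mu_K(E)=\int_{\{u:\ \nu_K(u)\in E\}}G(\rho_K(u)u)\,\rho_K(u)^n\,du .$$

A positive $h\in C^\infty(S)$ with $b>0$ is the support function of a body, which we call *smooth*. In that case $X(x)$ is the boundary point with normal $x$, and the change of variables $\rho^n\,du=h\det b\,dx$ gives
$$d\mu_K=h\,G(X)\det b\,dx. \tag{3}$$
See [Sc] for these facts and for Blaschke's selection theorem. We write $\|\cdot\|$ for the supremum norm.

We use two standard results on equations $\log\det b=\Theta(x,h,\nabla h)$ on $S$ with $\Theta$ smooth.

* **Evans–Krylov** [GT, Theorem 17.14]. Let $h$ be a smooth solution with $\|h\|_{C^2}\le R$ and $b\ge I/R$. Suppose that the derivatives of $\Theta$ up to second order are bounded by $R$ near the points $(x,h,\nabla h)$. Then $\|h\|_{C^{2,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n$ and $R$.
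* **Schauder** [GT, Chapter 6 and Lemma 17.16]. A $C^{2,\alpha}$ solution with $b>0$ is smooth. Also, a linear elliptic operator on $S$ with smooth coefficients and negative zeroth-order coefficient is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$.

## 3. A weak solution

For a positive continuous function $W$ on $\mathbb R^n\setminus\{0\}$, define the signed weighted volume
$$V_W(K)=\int_S\int_1^{\rho_K(u)}W(ru)\,r^{n-1}\,dr\,du .$$
It is continuous on bodies in the Hausdorff metric.

**Proposition 1.** *Under the hypotheses of the Theorem, let $K_0$ be any symmetric body. There are a symmetric body $K$ with $V_G(K)=V_G(K_0)$ and a constant $c>0$ such that*
$$c\,d\mu_K=\frac{f\,h_K}{\varphi(h_K)}\,dx .$$

*Proof.* **Polarity.** Put
$$F(z)=\frac{f(z/|z|)}{|z|^{n+1}\varphi(1/|z|)},\qquad J(h)=\int_Sf(x)\int_1^{h(x)}\frac{ds}{\varphi(s)}\,dx .$$
The substitution $s=1/r$ shows that $V_F(K^\circ)=-J(h_K)$, and that (I) is equivalent to
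$$\int_BG<\infty,\qquad\int_BF=\infty,\qquad\int_{\mathbb R^n\setminus B}F<\infty. \tag{4}$$
It also shows that (II) is (4) with $F$ and $G$ exchanged.

**Compactness.** We claim that
$$\mathcal C=\{K\text{ symmetric}:\ V_G(K)\ge V_G(K_0),\ \ V_F(K^\circ)\ge V_F(K_0^\circ)\}$$
is compact. By Blaschke's theorem, it suffices to show that all $K\in\mathcal C$ and their polars contain a fixed ball about $0$. This assertion is unchanged when we exchange $(G,K,K_0)$ with $(F,K^\circ,K_0^\circ)$, so we may assume (4). The constraints then read
$$\int_KG\ge\int_{K_0}G>0,\qquad \int_{\mathbb R^n\setminus K^\circ}F\le\int_{\mathbb R^n\setminus K_0^\circ}F<\infty .$$

Suppose that symmetric bodies $L_j$ satisfy $h_{L_j}(e_j)\to0$ for some $e_j\in S$. Since $L_j\subset\{y:|y\cdot e_j|\le h_{L_j}(e_j)\}$, we have $\mathbf 1_{L_j}\to0$ almost everywhere along any subsequence on which $e_j$ converges.

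This cannot happen for $L_j=K_j^\circ$ with $K_j\in\mathcal C$, because Fatou's lemma would give $\int_{\mathbb R^n}F<\infty$. So the polars contain a fixed ball, and the members of $\mathcal C$ are uniformly bounded. It then cannot happen for $L_j\in\mathcal C$ either, because dominated convergence would give $\int_{L_j}G\to0$. This proves the claim.

Let $K$ minimize $J(h_K)$ over $\mathcal C$. Then $K$ minimizes $J$ among all symmetric bodies with $V_G\ge V_G(K_0)$. Moreover $V_G(K)=V_G(K_0)$, since otherwise we could shrink $K$.

**First variation.** Write $h=h_K$ and $\rho=\rho_K$. For even $\xi\in C(S)$, consider the symmetric bodies
$$L_t=\{y:\ y\cdot x\le h(x)e^{t\xi(x)}\text{ for all }x\in S\}.$$
They satisfy $h_{L_t}\le he^{t\xi}$, and their radial functions are given by
$$\frac1{\rho_t(u)}=\max_{x\in S}\frac{u\cdot x}{h(x)}\,e^{-t\xi(x)} .$$
By (2), for almost every $u$ the only maximizer at $t=0$ is $\nu_K(u)$. So maximizers $x_t$ tend to $\nu_K(u)$ as $t\to0$. Testing each of the two maxima at the other's maximizer gives
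$$t\,\xi(x_t)\le\log\rho_t(u)-\log\rho(u)\le t\,\xi(\nu_K(u)).$$
By dominated convergence, $\frac{d}{dt}\big|_{t=0}V_G(L_t)=\int\xi\,d\mu_K$.

If $\int\xi\,d\mu_K>0$, then $L_t$ is a competitor for small $t>0$, so $J(h)\le J(h_{L_t})\le J(he^{t\xi})$. Differentiating at $t=0$ gives $\int\xi\,d\sigma\ge0$, where $d\sigma=fh\,\varphi(h)^{-1}dx$.

For an arbitrary even $\xi\in C(S)$ with $\mu_K$-mean $\bar\xi$, apply this to $\varepsilon\pm(\xi-\bar\xi)$ and let $\varepsilon\downarrow0$. We get $\int\xi\,d\sigma=\bar\xi\,\sigma(S)$. Both measures are even, so $\sigma=c\mu_K$ with $c=\sigma(S)/\mu_K(S)>0$. ∎

## 4. Weak solutions are smooth

This section uses neither symmetry nor conditions (I) and (II).

**Proposition 2.** *Let $G\in C^\infty(\mathbb R^n\setminus\{0\})$ and $w\in C^\infty(S\times(0,\infty))$ be positive. Every body $K$ with $d\mu_K=w(x,h_K)\,dx$ is smooth.*

The measure $\mu_K$ involves $G$ only on $\partial K$. After multiplying $\log G$ by a cutoff, we may therefore assume that $\gamma=\log G$ has compact support in $\mathbb R^n\setminus\{0\}$. Put $q=n+\sup_y|y\cdot D\gamma(y)|$. Then
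$$t^nG(ty)\le t^qG(y)\qquad(t\ge1). \tag{5}$$

We say that a body $L$ has *datum* $\psi\in C(S)$ if $d\mu_L=e^{\psi}h_L^{q+1}\,dx$. For a smooth body, by (3), this means
$$\log\det b=\psi+q\log h-\gamma(X). \tag{6}$$
For example, $B$ has datum $\gamma|_S$. The large exponent makes this auxiliary problem monotone.

**Lemma 3** (comparison). *If bodies $L,M$ have data $\psi_L,\psi_M$, then*
$$\|\log h_L-\log h_M\|\le\|\psi_L-\psi_M\| .$$

*Proof.* Let $\delta=\|\psi_L-\psi_M\|$ and $m=\max h_L/h_M$. By symmetry it suffices to show $m\le e^\delta$, and we may assume $m>1$. For $1<s<m$ put
$$U=\{h_L>sh_M\},\qquad A=\{\rho_L>s\rho_M\}.$$
We use (2) twice.

* If $x=\nu_L(u)\in U$, then $\rho_L(u)\,u\cdot x=h_L(x)>sh_M(x)\ge s\rho_M(u)\,u\cdot x$. So $u\in A$.
* If $u\in A$ and $x=\nu_M(u)$, then $h_L(x)\ge\rho_L(u)\,u\cdot x>s\rho_M(u)\,u\cdot x=sh_M(x)$. So $x\in U$.

On $A$ we have $1<\rho_L/\rho_M\le m$, because $L\subset mM$. Hence, by (5),
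$$e^{-\delta}s^{q+1}\mu_M(U)\le\mu_L(U)\le\int_AG(\rho_Lu)\rho_L^n\,du\le m^q\int_AG(\rho_Mu)\rho_M^n\,du\le m^q\mu_M(U).$$
The set $U$ is open and nonempty, so $\mu_M(U)>0$. Divide by it and let $s\uparrow m$. ∎

Write $N(\psi)=1+\|\psi\|_{C^2}$. Constants below may depend on $n$ and $\gamma$.

**Lemma 4** (square-root estimate). *Every $\psi\in C^\infty(S)$ is the datum of a unique smooth body. Its support function $h=h_\psi$ satisfies*
$$\|\log h\|+\|\nabla h\|\le C,\qquad \|h\|_{C^2}\le C\,N(\psi)^{1/2}, \tag{7}$$
*where $C$ depends only on an upper bound for $\|\psi\|$. Moreover,*
$$b\ge I/C',\qquad\|h\|_{C^{2,\alpha}}\le C', \tag{8}$$
*where $C'$ and $\alpha\in(0,1)$ depend only on an upper bound for $N(\psi)$.*

*Proof.* Uniqueness follows from Lemma 3. We first prove the estimates for a smooth solution of (6), and then prove existence.

**Lower-order bounds.** Lemma 3 with $M=B$ bounds $\|\log h\|$, and $|\nabla h|\le|X|\le\max h$. Write $N=N(\psi)$. Landau's inequality $\|g'\|^2\le4\|g\|\|g''\|$, applied along great circles, gives $|\nabla\psi|\le CN^{1/2}$.

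**Second derivatives.** Put $H=\operatorname{tr}b$ and $\ell=\log\det b$. We work at a maximum point of
$$Q=\log H+\tfrac\beta2|X|^2,$$
where $\beta>0$ will be chosen. Take an orthonormal frame $e_i$ in which $b$ is diagonal at this point, with eigenvalues $\lambda_i$. Write covariant derivatives as subscripts, and set $Pv=\sum_iv_{ii}/\lambda_i$.

By the Ricci identities on the sphere, $b_{ijk}$ is totally symmetric and $H_{ii}=\Delta b_{ii}+H-(n-1)\lambda_i$. Since $H\sum_i\lambda_i^{-1}\ge(n-1)^2$,
$$PH\ge\sum_i\frac{\Delta b_{ii}}{\lambda_i}=\Delta\ell+\sum_{i,j,k}\frac{b_{ijk}^2}{\lambda_i\lambda_j}.$$
By Cauchy–Schwarz, $H_i^2=(\sum_jb_{ijj})^2\le H\sum_jb_{ijj}^2/\lambda_j$. Therefore
$$P\log H\ge\Delta\ell/H. \tag{9}$$
Next, $X_i=\lambda_ie_i$ and $X_{ii}=\sum_kb_{iik}e_k-\lambda_ix$. Together with $\ell_k=\sum_ib_{iik}/\lambda_i$, these give
$$P\big(\tfrac12|X|^2\big)=H+\nabla h\cdot\nabla\ell-(n-1)h. \tag{10}$$

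Put $a_k=D\gamma(X)\cdot e_k$. Differentiating (6), and using $\Delta h=H-(n-1)h$ and $\Delta X=\nabla H-Hx$, we get
$$\nabla h\cdot\nabla\ell\ge-CN^{1/2}-\sum_ka_k\lambda_kh_k,\qquad \Delta\ell\ge-C(N+H^2)-\sum_ka_kH_k .$$
Insert these into (9) and (10). In the resulting lower bound for $PQ$, the terms containing $a_k$ add up to
$$-\sum_ka_k\Big(\frac{H_k}H+\beta\lambda_kh_k\Big)=-\sum_ka_kQ_k=0 .$$
So $PQ\le0$ yields
$$\beta H^2\le C(N+H^2)+C\beta N^{1/2}H,$$
with $C$ independent of $\beta$. Choose $\beta=C+1$. Then, with a larger $C$, we have $H\le CN^{1/2}$ at the maximum point of $Q$. Since $|X|$ is bounded, a bound of the same form holds everywhere. As $0<b\le HI$, this proves (7).

By (6), $\det b\ge1/C$. With (7) this gives $b\ge I/C'$, and Evans–Krylov gives the rest of (8).

**Existence.** Consider the set of $t\in[0,1]$ for which $(1-t)\gamma|_S+t\psi$ is the datum of a smooth body. It contains $0$. It is closed by (7), (8) and Schauder regularity. The linearization of (6) in the direction $hv$ is
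$$v\mapsto\sum_{i,j}(b^{-1})_{ij}\,(hv_{ij}+2h_iv_j)+h\,D\gamma(X)\cdot\nabla v+\big(n-1+X\cdot D\gamma(X)-q\big)v .$$
Its zeroth-order coefficient is at most $-1$, so it is invertible. By the implicit function theorem and Schauder regularity, the set is open. Hence it contains $1$. ∎

*Proof of Proposition 2.* Choose a smooth, compactly supported function $\Phi$ on $S\times(0,\infty)$ with
$$\Phi(x,s)=\log\big(w(x,s)\,s^{-q-1}\big)\qquad\text{for }\min h_K\le s\le\max h_K .$$
Then $K$ has the Lipschitz datum $\psi_*=\Phi(\cdot,h_K)$. Let $\mathcal A=\{\psi\in C^\infty(S):\|\psi\|\le\|\Phi\|\}$, and define
$$T:\mathcal A\to\mathcal A,\qquad T\psi=\Phi(\cdot,h_\psi).$$
There is a constant $\Lambda\ge1$ such that, for all $\psi\in\mathcal A$,
$$\|T\psi-\psi_*\|\le\Lambda\|\psi-\psi_*\|,\qquad N(T\psi)\le\Lambda\,N(\psi)^{1/2}. \tag{11}$$
The first inequality follows from Lemma 3, because $\Phi$ is Lipschitz in $\log s$. The second follows from (7) and the chain rule.

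Mollifying $\psi_*$ at scale $\varepsilon<1$ with a nonnegative kernel gives $\psi^\varepsilon\in\mathcal A$ with
$$\|\psi^\varepsilon-\psi_*\|\le C\varepsilon,\qquad N(\psi^\varepsilon)\le C\varepsilon^{-2}.$$
For each $k\ge1$, take $\varepsilon=(2\Lambda)^{-k}$ and set $\psi_k=T^k\psi^\varepsilon$. Applying (11) $k$ times gives
$$\|\psi_k-\psi_*\|\le C\,2^{-k},\qquad N(\psi_k)\le\Lambda^2\big(C(2\Lambda)^{2k}\big)^{2^{-k}} .$$
The first bound tends to $0$, and the second stays bounded as $k\to\infty$.

By Lemma 3, $h_{\psi_k}\to h_K$ uniformly. By Lemma 4, these functions satisfy (8) with $C'$ and $\alpha$ independent of $k$. So the convergence holds in $C^2$, and $h_K$ is a $C^{2,\alpha}$ solution, with $b>0$, of
$$\log\det b=\Phi(x,h)+q\log h-\gamma(X).$$
By Schauder regularity, $h_K$ is smooth. ∎

## 5. Proof of the Theorem

Take $K$ and $c$ from Proposition 1, for any symmetric body $K_0$. Proposition 2, with $w(x,s)=f(x)s/(c\varphi(s))$, shows that $K$ is smooth. By (3), its positive even support function $h$ satisfies
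$$c\,h\,G(X)\det b=\frac{f\,h}{\varphi(h)},$$
which is (1). In addition, $V_G(K)=V_G(K_0)$. ∎

## References

[BF] K. J. Böröczky, F. Fodor, *The $L_p$ dual Minkowski problem for $p>1$ and $q>0$*, J. Differential Equations 266 (2019), 7980–8033.

[Ca] L. A. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134; *Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation*, ibid., 135–150; *Some regularity properties of solutions of Monge Ampère equation*, Comm. Pure Appl. Math. 44 (1991), 965–969.

[CHZ] C. Chen, Y. Huang, Y. Zhao, *Smooth solutions to the $L_p$ dual Minkowski problem*, Math. Ann. 373 (2019), 953–976.

[CLLX] L. Chen, Y. Liu, J. Lu, N. Xiang, *Existence of smooth even solutions to the dual Orlicz–Minkowski problem*, J. Geom. Anal. 32 (2022); arXiv:2005.02639.

[Ga] Y. Gao, *The dual Orlicz–Minkowski problem for capillary hypersurfaces*, arXiv:2611.02674.

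[GHXY] R. J. Gardner, D. Hug, S. Xing, D. Ye, *General volumes in the Orlicz–Brunn–Minkowski theory and a related Minkowski problem II*, Calc. Var. Partial Differential Equations 59 (2020), Paper 15.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HI] Y. Hu, M. N. Ivaki, *Capillary curvature images*, arXiv:2505.12921.

[HLYZ] Y. Huang, E. Lutwak, D. Yang, G. Zhang, *Geometric measures in the dual Brunn–Minkowski theory and their associated Minkowski problems*, Acta Math. 216 (2016), 325–388.

[HXYZ] Q. Huang, S. Xing, D. Ye, B. Zhu, *On the Musielak–Orlicz–Gauss image problem*, arXiv:2105.03952.

[HZ] Y. Huang, Y. Zhao, *On the $L_p$ dual Minkowski problem*, Adv. Math. 332 (2018), 57–84.

[LSYY] Q.-R. Li, W. Sheng, D. Ye, C. Yi, *A flow approach to the Musielak–Orlicz–Gauss image problem*, arXiv:2108.11657.

[Ol] V. Oliker, *Embedding $S^n$ into $\mathbb R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$*, Adv. Math. 213 (2007), 600–620.

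[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[ST] G. Székelyhidi, V. Tosatti, *Regularity of weak solutions of a complex Monge–Ampère equation*, Anal. PDE 4 (2011), 369–378.
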